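\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathtools}
\usepackage[a4paper, total={5.8in, 9.5in}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\fA}{\mathcal{A}}
\newcommand{\fD}{\mathcal{D}}
\newcommand{\fE}{\mathcal{E}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\fH}{\mathcal{H}}
\newcommand{\fK}{\mathcal{K}}
\newcommand{\fM}{\mathcal{M}}
\newcommand{\fR}{\mathcal{R}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\ex}{\mathsf{e}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Surv}{\mathrm{Surv}}
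\newcommand{\supp}{\operatorname{supp}}

\title{The Support of Rough Super Brownian Motion in Dimensions up to Three: a Sharp Criterion and a Shape Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jin and Perkowski proved that rough super Brownian motion on $\RR^2$ stays in a bounded set up to any finite time. We find the size and the shape of this set. In a white noise environment on $\RR^d$, $d\le3$, almost surely on survival, the support at time $t$ is asymptotically a Euclidean ball of radius $c_d\,t(\log t)^{1/(4-d)}$, with an explicit $c_d$. We also find the logarithmic profile of the mass inside the ball. For $d=3$ the process is constructed here. For deterministic environments we prove the compact support property under an optimal integral test on the Dirichlet eigenvalues of the Anderson Hamiltonian.
\end{abstract}

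\section{Introduction}
This paper determines how fast rough super Brownian motion spreads. The process was obtained by Perkowski and Rosati \cite{PR}, for $d=1,2$, as a scaling limit of branching random walks in a static random environment. Given a spatial white noise $\xi$, it is the measure-valued process $\mu$ with
\[
 \EE\big[e^{-\langle\mu_t,f\rangle}\big]=e^{-\langle\mu_0,u(t)\rangle},\qquad
 \partial_tu=\fH u-\frac\kappa2u^2,\quad u(0)=f,
\]
where $\fH=\Delta+\xi$ is the renormalized Anderson Hamiltonian. They showed that with positive probability its mass grows faster than any exponential. Jin and Perkowski \cite[Theorem 3.5]{JP} proved that for $d=2$ the range $\fR_t=\bigcup_{s\le t}\supp\mu_s$ is nevertheless bounded, and Jin \cite{Jin} extended this to stable branching. The argument of \cite{JP} goes through compactness and uniqueness, and it gives no bound on $\fR_t$.

We strengthen the theorem of \cite{JP} in two directions. First, let $\Lambda(r)$ be the top Dirichlet eigenvalue of $\fH$ on the ball of radius $r$, or $1$ if that is larger. The compact support property holds whenever $\int^\infty\Lambda(r)^{-1/2}dr=\infty$, and this condition cannot be weakened (Theorem \ref{thm.criterion}). Second, for white noise in each subcritical dimension $d\le3$, put
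\begin{equation}\label{def.scales}
 \cc=\sup_{\substack{f\in C_c^\infty(\RR^d)\\ \|f\|_2=1}}\big(\|f\|_4^2-\|\nabla f\|_2^2\big),\qquad
 \lambda_t=\cc\,(2d\log t)^{\frac2{4-d}},\qquad \rho_t=t\sqrt{\lambda_t}.
\end{equation}
Almost surely on survival, $\rho_t^{-1}\supp\mu_t$ converges to the unit ball. The mass near a point $x$ inside the support is $\exp(t\lambda_t-|x|\sqrt{\lambda_t}+o(t\lambda_t))$ (Theorem \ref{thm.shape}). In the plane the radius is thus $2\sqrt\cc\,t\sqrt{\log t}$.

For superdiffusions whose potential is bounded above, the compact support property was characterized by Engl\"ander and Pinsky \cite{EP99,EP06}. Chen and Engl\"ander \cite{CE} treat classes of unbounded function-valued potentials. Zhang and Zhou \cite{ZZ} prove Gaussian exit bounds for critical and subcritical branching. For white noise, the asymptotics $\Lambda(t)\sim\lambda_t$ are due to McKean \cite{McK}, Chouk and van Zuijlen \cite{CvZ} and Hsu and Labb\'e \cite{HsL}. For $d=2$, K\"onig, Perkowski and van Zuijlen \cite{KPZ} found the logarithmic growth of the parabolic Anderson model (PAM), which is the mean of $\mu$, at distances up to $t^a$, $a<1$. The speed $\sqrt\lambda$ of a population fed by a single localized source with eigenvalue $\lambda$ is known for branching Brownian motion \cite{BH,Shi}. We are not aware of earlier results on the growth of the support in a white noise environment.

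We conjugate $\fH$ to an operator in divergence form. This is a version of the exponential transform of \cite{HL15}; see also \cite{MvZ,BDM,KPZ}. The interior estimates of \cite{JP} are then replaced by one energy inequality, which sees the environment only through its eigenvalues. It combines Agmon weights \cite{Agm} with the use of absorption to remove boundary data, as in \cite{Bre}. Its iteration follows the pattern of T\"acklind's uniqueness theorem \cite{Tac}. Quantitative control of the white noise comes from Gaussian isoperimetry, used as in the generalized Fernique theorem of \cite{FO}. The only input from singular SPDEs is the convergence of the renormalized PAM.

\section{Preliminaries and Notation}

\subsection{Basic notation}
Throughout, $d\in\{1,2,3\}$, $\kappa>0$ and $p=4/(4-d)$. We write $B(x,r)$ for open Euclidean balls, $B_r=B(0,r)$, and $[x]$ for a point of $\ZZ^d$ nearest to $x$, so that $|x-[x]|<1$. The space $\fM$ of finite measures carries the weak topology. The initial measure $\mu_0$ is always non-zero and compactly supported. The Gagliardo--Nirenberg inequality and scaling give $0<\cc<\infty$ and
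\begin{equation}\label{equ.GN}
 s\|f\|_4^2-\|\nabla f\|_2^2\le\cc\,s^p\|f\|_2^2,\qquad s\ge0,\ f\in H^1(\RR^d).
\end{equation}

\subsection{Notations on the environment}
\begin{definition}
Let $q=(q_n)$ be a sequence of smooth functions on $\RR^d$. A \emph{chart} of $q$ on an open set $D$ is a pair $(W,V)\in C(D)\times L^2_{loc}(D)$ such that, for some smooth $W_n$,
\[
 W_n\to W\ \text{locally uniformly},\qquad V_n:=q_n+\Delta W_n+|\nabla W_n|^2\to V\ \text{in }L^2_{loc}(D).
\]
We call $q$ an \emph{environment} if it has a chart on $\RR^d$ for which $V_n\to V$ locally uniformly.
\end{definition}

Given a chart, let $\fD(D)$ consist of the bounded $f$ with compact support in $D$ and $e^{-W}f\in H^1$. The form of $-\fH$ is
\[
 \fE(f,g)=\int e^{2W}\nabla(e^{-W}f)\cdot\nabla(e^{-W}g)-\int Vfg,\qquad \fE(f)=\fE(f,f).
\]
A locally bounded $u$ solves $\partial_tu=\fH u+F$ if $v=e^{-W}u$ is a weak solution, locally in $C_tL^2\cap L^2_tH^1$, of
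\begin{equation}\label{equ.div}
 e^{2W}\partial_tv=\nabla\cdot(e^{2W}\nabla v)+e^{2W}Vv+e^WF.
\end{equation}
Equivalently, $\frac d{dt}\int uf+\fE(u,f)=\int Ff$ for $f\in\fD(D)$. Unless another equation is named, \emph{solution} and \emph{subsolution} mean non-negative weak solution and subsolution of
\begin{equation}\label{equ.main}
 \partial_tu=\fH u-\frac\kappa2u^2 .
\end{equation}
No lateral boundary condition is imposed. For Lipschitz $\eta$, the product rule gives
\begin{equation}\label{equ.IMS0}
 \fE(f,\eta^2f)=\fE(\eta f)-\int|\nabla\eta|^2f^2 .
\end{equation}
For a ball $D$, let $\lambda(D)=\sup\{-\fE(f):f\in\fD(D),\|f\|_2=1\}$. Let $\psi_D\geq0$ be the corresponding continuous Dirichlet ground state, with maximum $1$ and extended by zero. Put $\Lambda(r)=\max\{1,\lambda(B_r)\}$. If $\sum_i\chi_i^2=1$, where $\chi_i$ is Lipschitz and supported in the ball $D_i$, then \eqref{equ.IMS0} gives the IMS bound
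\begin{equation}\label{equ.IMS}
 -\fE(f)\le\sum_i\int\big(\lambda(D_i)\chi_i^2+|\nabla\chi_i|^2\big)f^2 .
\end{equation}

\begin{lem}\label{lem.chart}
\begin{enumerate}
\item[(a)] Suppose that $\partial_tu_n=(\Delta+q_n)u_n+F_n$, that $u_n\to u$ locally uniformly and that $F_n\to F$ in $L^2_{loc}$. Then $\partial_tu=\fH u+F$ in every chart.
\item[(b)] If $w>0$ is continuous and $\fH w=Zw$ with $Z\in L^2_{loc}$, then $\fE(f)=\int w^2|\nabla(f/w)|^2-\int Zf^2$.
\item[(c)] $\fD$, $\fE$ and the notion of solution do not depend on the chart.
\item[(d)] Suppose that positive smooth solutions of $\partial_tu_n=(\Delta+q_n)u_n$ converge to $u$ locally uniformly on $[a,b]\times\RR^d$. Let $h=\int_a^bu(t)dt$. Then $(\log h,(u(b)-u(a))/h)$ is a chart on $\{h>0\}$, with locally uniform convergence of $V_n$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The function $v_n=e^{-W_n}u_n$ solves \eqref{equ.div} with data $W_n,V_n,F_n$. Caccioppoli's inequality bounds $\nabla v_n$ in $L^2_{loc}$, so we can pass to the limit.

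(b) Write $f=wg$. The product rule gives $\fE(wg)=\int w^2|\nabla g|^2+\fE(w,wg^2)$.

(c) Let $(W',V')$ be a second chart. Since $(\Delta+q_n)e^{W_n'}=V_n'e^{W_n'}$, part (a) gives $\fH e^{W'}=V'e^{W'}$ in the first chart. In particular $e^{W'-W}\in H^1_{loc}$, so the function spaces agree. By (b) the forms agree.

(d) For $h_n=\int_a^bu_n\,dt$ we have $(\Delta+q_n)h_n=u_n(b)-u_n(a)$. Take $W_n=\log h_n$.
\end{proof}

\subsection{Classical estimates}\label{sec.classical}
Equation \eqref{equ.div} is locally uniformly parabolic, so the De Giorgi--Nash--Moser theory applies \cite{Aro,SC,Stu}. We use the following consequences.

The comparison principle holds on bounded domains. In an environment, locally bounded families of solutions are equicontinuous at positive times, and their limit points are solutions. Subsolutions satisfy
\begin{align}
 \sup_{[0,T]\times B_r}u&\le C_r\Big(\|u(0)\|_{L^\infty(B_{r+1})}+\sup_{s\le T}\|u(s)\|_{L^2(B_{r+1})}\Big),\label{equ.Moser0}\\
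 \sup_{B_r}u(t)&\le C_r\sup_{t-1\le s\le t}\|u(s)\|_{L^2(B_{r+1})},\qquad t\ge1.\label{equ.Moser1}
\end{align}
The constant $C_r$ depends only on $r$ and on bounds for $W,V$ on $B_{r+1}$.

If $W$ is bounded and continuous on $\RR^d$, then $e^{-2W}\nabla\cdot(e^{2W}\nabla)$ generates a Feller diffusion $(Y,P_x)$ with two-sided Gaussian bounds. When $Y$ is killed on leaving a ball, its density is bounded below on compact subsets of the ball and compact sets of positive times. All these bounds depend on $W$ only through $\|W\|_\infty$. For $V\in L^2$, the Dirichlet problem for $\partial_tu=\fH u$ in a ball $D$ is solved by
\begin{equation}\label{equ.FK}
 T_t^Df(x)=e^{W(x)}E_x\Big[e^{\int_0^tV(Y_s)ds}(e^{-W}f)(Y_t);\ Y_{[0,t]}\subset D\Big].
\end{equation}
In particular, a non-negative solution of the linear equation that does not vanish identically on $D$ at some time is positive on $D$ at all later times.

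\section{Rough Super Brownian Motion}\label{sec.rsbm}
Fix an environment with global chart $(W,V)$. For $R>0$ choose bounded continuous $W^R,V^R$ that agree with $W,V$ on $B_R$. They define an operator $\fH^R$. By \cite[Theorems II.5.1 and II.5.11]{Per} there is a continuous Dawson--Watanabe superprocess $\nu$ whose motion is the diffusion associated with $W^R$, whose mass creation rate is $V^R$, and whose branching rate is $\kappa e^{W^R}$. Let $\PP^R$ be the law of $\mu=e^{-W^R}\nu$, and let $(\fF_t)$ be the canonical filtration. Take bounded $f,\varphi\ge0$, with $\varphi$ piecewise constant in time. Then
\begin{equation}\label{equ.laplaceR}
 \EE^R\Big[e^{-\langle\mu_t,f\rangle-\int_0^t\langle\mu_s,\varphi(t-s)\rangle ds}\Big]=e^{-\langle\mu_0,u(t)\rangle},
\end{equation}
where $u$ is the bounded solution of $\partial_tu=\fH^Ru-\frac\kappa2u^2+\varphi$ with $u(0)=f$. For $\varphi=0$ we write $u(t)=U_t^Rf$.

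\begin{lem}\label{lem.consistent}
Let $\supp\mu_0\subset B_r$ and $R>r$. The restriction of $\PP^R|_{\fF_t}$ to the event $\{\fR_t\subset\bar B_r\}$ depends neither on $R$ nor on the choices made. Moreover,
\begin{equation}\label{equ.exit}
 \ex(r,t):=\PP^R[\fR_t\not\subset\bar B_r]\le\sup_u\,\langle\mu_0,u(t)\rangle,
\end{equation}
where $u$ runs over the solutions on $[0,t]\times B_r$ with $u(0)=0$.
\end{lem}
The proof is in Appendix \ref{app}.

\begin{definition}
The environment has the \emph{compact support property} if $\ex(r,t)\to0$ as $r\to\infty$, for all $t$ and $\mu_0$. In that case, by Lemma \ref{lem.consistent}, $\PP^R$ converges in total variation on each $\fF_t$ to a law $\PP$ on $C(\RR_+,\fM)$. We call this law \emph{rough super Brownian motion}.
\end{definition}

Under $\PP$ we have $\PP[\fR_t\not\subset\bar B_r]=\ex(r,t)$, so every $\fR_t$ is bounded almost surely. For measurable $f\ge0$ define $U_tf(x)=-\log\EE_{\delta_x}[e^{-\langle\mu_t,f\rangle}]$. If $f$ is bounded, then $U_tf=\lim_RU_t^Rf$. The functions $U^Rf$ are locally bounded uniformly in $R$, by \eqref{equ.Moser0} and the purely analytic Corollary \ref{cor.energy}(a) with $\phi=0$. Hence $Uf$ is a solution with initial value $f$. Since $\mu_s$ has compact support, the Markov property passes to the limit:
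\begin{equation}\label{equ.Markov}
 \EE\big[e^{-\langle\mu_t,f\rangle}\,\big|\,\fF_s\big]=e^{-\langle\mu_s,U_{t-s}f\rangle}.
\end{equation}
This extends to all $f\ge0$ by monotone convergence. Thus $(U_t)$ is an order-preserving semigroup.

For a ball $D$ and $\theta\in(0,1]$, comparison in $D$ gives
\begin{equation}\label{equ.growth}
 U_t(\theta\psi_D)\ge\min\{1,\theta e^{(\lambda(D)-\kappa/2)t}\}\,\psi_D ,
\end{equation}
because the right-hand side is a subsolution in $D$. Now let $k\le\lambda(D)-\kappa/2$, and suppose that $\theta_t=\theta_ae^{-k(t-a)}\le1$ on an interval $I$ with left endpoint $a$. By \eqref{equ.Markov} and \eqref{equ.growth}, $\exp(-\theta_t\langle\mu_t,\psi_D\rangle)$ is a continuous supermartingale on $I$. Hence
\begin{equation}\label{equ.Doob}
 \PP\Big[\inf_{t\in I}\theta_t\langle\mu_t,\psi_D\rangle<1\,\Big|\,\fF_a\Big]\le\exp\big(1-\theta_a\langle\mu_a,\psi_D\rangle\big).
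\end{equation}

Our first main result concerns deterministic environments.

\begin{theorem}\label{thm.criterion}
\begin{enumerate}
\item[(a)] Suppose that
\begin{equation}\label{equ.test}
 \int_1^\infty\frac{dr}{\sqrt{\Lambda(r)}}=\infty .
\end{equation}
Then the compact support property holds, and solutions on $\RR_+\times\RR^d$ are determined by their initial values.
\item[(b)] Let $q_n(x)=\beta(|x|)$ be smooth and independent of $n$, with $\beta\ge1$ non-decreasing. Then the compact support property holds if and only if \eqref{equ.test} holds.
\item[(c)] Every $\xi$ on $\RR^2$ that satisfies \cite[Assumption 3.1]{JP} defines an environment with $\Lambda(r)\le C(1+r)$. The process defined above is then the one of \cite{PR,JP}.
\end{enumerate}
\end{theorem}

Parts (a) and (c) contain the main theorem of \cite{JP}. The test allows $\Lambda(r)$ of order $r^2\log^2r$, but not of order $r^2\log^{2+\epsilon}r$.

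Now let $\xi$ be white noise on $\RR^d$, with law $\bP$. Let $q_n=\xi*\Psi_{\epsilon_n}-C_n$, where $\epsilon_n\downarrow0$ and $\Psi$ is a smooth even mollifier supported in $B_1$. For $d=1$ take $C_n=0$. For $d=2,3$ we use the following theorem of Hairer and Labb\'e, \cite[Theorem 4.1]{HL15} and \cite[Theorem 1.1]{HL18}.

\begin{quote}
For suitable constants $C_n$, the solutions of $\partial_tu_n=(\Delta+q_n)u_n$, $u_n(0)=1$, converge in probability, uniformly on compact subsets of $(0,\infty)\times\RR^d$. The limit $u$ is the solution of the PAM with initial value $1$, so that $u(t)\to1$ weakly as $t\downarrow0$.
\end{quote}
We pass to a subsequence along which the convergence is almost sure. Let $\Surv=\{\mu_t\ne0\text{ for all }t\}$, and recall \eqref{def.scales}.

\begin{theorem}\label{thm.shape}
Let $d\in\{1,2,3\}$. For $\bP$-almost every $\xi$, the sequence $q$ is an environment that satisfies \eqref{equ.test}. Moreover, for every $\mu_0$ we have $0<\PP[\Surv]<1$, and the following hold.
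\begin{enumerate}
\item[(a)] For each $t>0$, $\displaystyle\lim_{r\to\infty}r^{-2}\log\PP[\fR_t\not\subset\bar B_r]=-\frac1{4t}$.
\item[(b)] Almost surely, for every $\delta>0$, $\fR_t\subset B_{(1+\delta)\rho_t}$ for all large $t$.
\item[(c)] Almost surely on $\Surv$, for all $\delta,r\in(0,1)$,
\[
 \lim_{t\to\infty}\ \sup_{|x|\le(1-\delta)\rho_t}\left|\frac{\log\mu_t(B(x,r))}{t\lambda_t}-\Big(1-\frac{|x|}{\rho_t}\Big)\right|=0 .
\]
\item[(d)] Almost surely on $\Surv$, the sets $\rho_t^{-1}\supp\mu_t$ and $\rho_t^{-1}\fR_t$ converge to $\bar B_1$ in Hausdorff distance, and $\log\mu_t(\RR^d)\sim t\lambda_t$.
\end{enumerate}
\end{theorem}

We identify only the leading order of the radius. For $d=3$ the process is defined through its log-Laplace equation, and we do not prove convergence of branching random walks to it. The proofs of both theorems are completed in Section \ref{sec.proof}.

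\section{Interior estimates}
The first three results of this section use only the pair $(W,V)$.

\begin{lem}\label{lem.energy}
Let $u$ be a subsolution on $[0,T]\times D$. Let $\phi$ be Lipschitz, and let $\lambda$ satisfy
\begin{equation}\label{equ.form}
 -\fE(f)+\int|\nabla\phi|^2f^2\le\lambda\int f^2,\qquad f\in\fD(D).
\end{equation}
Let $\zeta:D\to[0,1]$ be Lipschitz with compact support. Then $y(t)=\int u(t)^2\zeta^6e^{-2\phi}$ satisfies, with $C=C(\kappa)$,
\[
 y'\le2\lambda y-\frac\kappa2\int u^3\zeta^6e^{-2\phi}+C\int\big(|\nabla\zeta|^2+|\nabla\zeta||\nabla\phi|\big)^3e^{-2\phi}.
\]
\end{lem}
\begin{proof}
Put $\eta=\zeta^3e^{-\phi}$ and test with $\eta^2u$, using Steklov averages. By \eqref{equ.IMS0},
\[
 \tfrac12y'\le-\fE(\eta u)+\int|\nabla\eta|^2u^2-\frac\kappa2\int u^3\eta^2 .
\]
We have $|\nabla\eta|^2\le|\nabla\phi|^2\eta^2+b\,\zeta^4e^{-2\phi}$ with $b=9|\nabla\zeta|^2+6|\nabla\zeta||\nabla\phi|$. Now apply \eqref{equ.form} to $\eta u$, and use Young's inequality $b\,u^2\zeta^4\le\frac\kappa4u^3\zeta^6+Cb^3$.
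\end{proof}

\begin{cor}\label{cor.energy}
The following bounds hold with $C=C(\kappa,d)$.
\begin{enumerate}
\item[(a)] In Lemma \ref{lem.energy}, let $D=B_R$ with $R\ge3$, and let $\lambda\ge1$ and $|\nabla\phi|^2\le\lambda$. Then
\[
 \int_{B_{R-2}}u(t)^2e^{-2\phi}\le e^{2\lambda t}\Big(\int_{B_R}u(0)^2e^{-2\phi}+C\sqrt\lambda\,R^d\max_{R-2\le|x|\le R}e^{-2\phi(x)}\Big).
\]
\item[(b)] If $u$ is a subsolution in $B_{3R}$ and $\lambda\ge\max\{0,\lambda(B_{3R})\}$, then
\[
 \int_{B_R}u(t)^2\le CR^d\big(\lambda^2+t^{-2}+R^{-4}\big).
\]
\end{enumerate}
\end{cor}
\begin{proof}
For (a), take a $1$-Lipschitz $\zeta$ that equals $1$ on $B_{R-2}$ and $0$ outside $B_{R-1}$, and apply Gronwall's lemma.

For (b), take $\phi=0$ and an $R^{-1}$-Lipschitz $\zeta$ that equals $1$ on $B_R$ and $0$ outside $B_{2R}$. By H\"older's inequality, $z=R^{-d}y$ satisfies $z'\le2\lambda z-cz^{3/2}+CR^{-6}$. A large multiple of $\lambda^2+t^{-2}+R^{-4}$ is a supersolution of this differential inequality.
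\end{proof}

\begin{lem}\label{lem.small}
Assume \eqref{equ.test}. For all $T,r,\epsilon>0$ there is $R$ such that every subsolution on $[0,T]\times B_R$ with $u(0)=0$ is at most $\epsilon$ on $[0,T]\times B_r$.
\end{lem}
\begin{proof}
Put $\Lambda_k=\Lambda(2^{k+1})$, $a_k=2^k\sqrt{\Lambda_k}$, $\tau_k=a_k/(16\Lambda_k)$ and $y_k(s)=\int_{B_{2^k}}u(s)^2$. Then $a_{k+1}\ge2a_k$, and $\sum_k\tau_k=\infty$ by \eqref{equ.test}. Apply Corollary \ref{cor.energy}(a) on $B_{2^{k+1}}$, starting at time $s$, with $\phi=\sqrt{\Lambda_k}(|x|-2^k)_+$ and $\lambda=2\Lambda_k$. For $k\ge2$ and $\tau\le\tau_k$ it gives
\[
 y_k(s+\tau)\le e^{a_k/4}\big(y_{k+1}(s)+Ca_k^3e^{-a_k}\big).
\]
So there is $k_0$, independent of $u$, with the following property for $k\ge k_0$. If $y_{k+1}\le e^{-a_{k+1}/2}$ on $[0,T']$, then $y_k\le e^{-a_k/2}$ on $[0,T'+\tau_k]\cap[0,T]$.

Given $k\ge k_0$, choose $K$ with $\tau_k+\dots+\tau_K\ge T$, and let $R=2^{K+1}$. Starting from $y_{K+1}(0)=0$, downward induction gives $y_k\le e^{-a_k/2}$ on $[0,T]$. Take $k$ large and use \eqref{equ.Moser0}.
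\end{proof}

The next lemma shows that global survival forces local growth. Its core is a Liouville property of steady states. For such properties of Fisher--KPP equations, and the role of the dimension in them, see \cite{BG,RT}.

\begin{lem}\label{lem.survival}
Assume the compact support property, and let $D_0$ be a ball with $\lambda(D_0)\ge1+\kappa/2$. Then $0<\PP[\Surv]<1$. Almost surely on $\Surv$,
\[
 \liminf_{t\to\infty}e^{-t}\mu_t(D_0)>0 .
\]
\end{lem}
\begin{proof}
Write $\psi=\psi_{D_0}$. By \eqref{equ.growth}, $U_t\psi\ge\psi$, so $U_t\psi$ increases in $t$. By Corollary \ref{cor.energy}(b) and \eqref{equ.Moser1} it is locally bounded uniformly in $t\geq 2$. Its limit $w$ is a non-zero stationary solution, and hence is positive.

By Lemma \ref{lem.chart}(b), the operator $\fH'=\fH-\frac\kappa2w$ has non-positive Dirichlet eigenvalues on every ball. For a constant $k>0$, the function $u(t)=U_tk$ satisfies
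\[
 \partial_t(u-w)=\fH'(u-w)-\frac\kappa2u(u-w).
\]
Thus $(u-w)_+$ is a subsolution for $\fH'$. Corollary \ref{cor.energy}(b) with $\lambda=0$ and $R=\sqrt t$ gives
\[
 \int_{B_{\sqrt t}}(u(s)-w)_+^2\le Ct^{d/2-2},\qquad t-1\le s\le t,\quad t\geq 2.
\]
By \eqref{equ.Moser1}, $U_tk\le w+o(1)$ on $\supp\mu_0$ as $t\to\infty$, uniformly in $k$. Letting first $k\to\infty$ and then $t\to\infty$, we obtain
\[
 \PP[\Surv^c]\ge e^{-\langle\mu_0,w\rangle}=\lim_{t\to\infty}\EE\big[e^{-\langle\mu_t,\psi\rangle}\big]\geq\PP[\Surv^c].
\]
The last step uses that $0$ is absorbing. Therefore $\PP[\Surv^c]=e^{-\langle\mu_0,w\rangle}\in(0,1)$, and $\langle\mu_t,\psi\rangle\to\infty$ in probability on $\Surv$.

Let $G=\{\liminf_te^{-t}\mu_t(D_0)>0\}$, so that $G\subset\Surv$. Apply \eqref{equ.Doob} on $[n,\infty)$ with $\theta_t=e^{n-t}$. This gives
\[
 \PP[G^c]\le\EE\big[\min\{1,e^{1-\langle\mu_n,\psi\rangle}\}\big]\longrightarrow\PP[\Surv^c].\qedhere
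\]
\end{proof}

\section{The white noise environment}
On a ball of fixed size, the white noise is a member of a fixed compact family of environments plus an $L^2$ function with Gaussian tails. The next lemma makes this precise.

\begin{lem}\label{lem.Borell}
Almost surely $q$ is an environment. There are a compact set $\fK\subset C(\bar B_5)$, constants $K,s_0$, and random variables $S_z$, $z\in\ZZ^d$, with the following properties.
\begin{enumerate}
\item[(a)] $S_z$ depends only on the restriction of $\xi$ to $B(z,6)$, and $\bP[S_z>s]\le e^{-(s-s_0)^2/2}$ for $s\ge s_0$.
\item[(b)] On $B(z,5)$ there is a chart $(W,V_0+g)$ with $W(z+\cdot)\in\fK$, $|V_0|\le K$ and $\|g\|_2\le S_z$.
\end{enumerate}
\end{lem}
\begin{proof}
Realize $\xi$ in a separable Hilbert space $\Omega$ of distributions. Its Cameron--Martin space is $L^2(\RR^d)$.

\textit{Step 1.} Suppose that, on an event of positive probability, there is a chart on $B_r$ with $W,V\in C(\bar B_r)$ that depends measurably on $\xi$. By tightness and inner regularity we can find a compact set $\fK\subset C(\bar B_r)$, a constant $K$, and a compact set $\fA\subset\Omega$ with $\bP[\fA]>0$, such that every $\xi'\in\fA$ has a chart $(W,V_0)$ on $B_r$ with $W\in\fK$ and $|V_0|\le K$. Define
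\[
 S(\xi)=\inf\big\{\|g\|_2:\ \xi=\xi'+g\text{ on }B_{r+1}\text{ for some }\xi'\in\fA\big\}.
\]
By compactness the infimum is attained when it is finite, and $S$ is a measurable function of $\xi|_{B_{r+1}}$. If $\xi=\xi'+g$ on $B_{r+1}$, then $(W,V_0+g)$ is a chart for $\xi$ on $B_r$, because $g*\Psi_{\epsilon_n}\to g$ in $L^2$.

Let $\Phi$ be the standard normal distribution function. Borell's inequality \cite{Bor} states that
\[
 \bP\big[\fA+\{g:\|g\|_2\le s\}\big]\ge\Phi\big(\Phi^{-1}(\bP[\fA])+s\big).
\]
This gives the tail bound in (a) for $S$. In particular there is almost surely a chart on $B_r$. By stationarity there is one on every $B(x,r)$ with rational $x$.

\textit{Step 2.} For $d=1$, solve $W_n''=-q_n$ with $W_n(0)=W_n'(0)=0$. Then $W_n'$ converges locally uniformly, and $V_n=|W_n'|^2$. This gives a global chart.

For $d=2,3$, let $u$ be the solution of the PAM from Section \ref{sec.rsbm}. It is non-negative, continuous, stationary in space and not identically zero. So there are $0<a<b$ and $r>0$ such that $\int_a^bu\,dt>0$ on $\bar B_r$ with positive probability. By Lemma \ref{lem.chart}(d) and Step 1, there are almost surely charts on all rational balls of radius $r$. In these charts $\partial_tu=\fH u$, by Lemma \ref{lem.chart}(a). Since $u(s)\not\equiv0$ for small $s$, the positivity statement after \eqref{equ.FK}, applied along chains of balls, shows that $u>0$ everywhere. Lemma \ref{lem.chart}(d) now gives a global chart.

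Finally, apply Step 1 with $r=5$ and put $S_z=S(\xi(z+\cdot))$.
\end{proof}

The next lemma recovers the eigenvalue asymptotics of \cite{McK,CvZ,HsL} in the local form that we need. It also shows that large values of $S$ are sparse.

\begin{lem}\label{lem.geometry}
For every $\epsilon\in(0,1)$ there are constants $C_\epsilon$ and $J$ such that
\begin{equation}\label{equ.eigen}
 \lambda(B(z,1))\le(1+\epsilon)\cc\,S_z^p+C_\epsilon,\qquad z\in\ZZ^d,
\end{equation}
and such that almost surely the following hold for all large $L$.
\begin{enumerate}
\item[(a)] $S_z^2\le(2d+\epsilon)\log L$ for all $|z|\le L$.
\item[(b)] Call $z$ \emph{high} if $|z|\le L$ and $S_z^2>\epsilon\log L$. Every ball of radius $\log L$ contains at most $J$ high points.
\item[(c)] There is $z$ with $|z|\le L$ and $\lambda(B(z,1))\ge(1-\epsilon)\lambda_L$.
\end{enumerate}
\end{lem}
\begin{proof}
Given $\eta>0$, choose $\ell\leq 1$ such that every $W\in\fK$ oscillates by at most $\eta$ on balls of radius $\ell$. Let $e^Wf$ be supported in such a ball, and let $W_0$ be the value of $W$ at its center. By \eqref{equ.GN},
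\begin{align*}
 -\fE(e^Wf)&\le K\|e^Wf\|_2^2+e^{2W_0-2\eta}\big(e^{4\eta}S_z\|f\|_4^2-\|\nabla f\|_2^2\big)\\
 &\le\big(K+\cc\,e^{4p\eta}S_z^p\big)\|e^Wf\|_2^2 .
\end{align*}
Now \eqref{equ.IMS} at scale $\ell$ gives \eqref{equ.eigen}.

For (a)--(c) it suffices to consider $L=2^j$, with a smaller $\epsilon$ and with balls of radius $3\log L$ in (b). Part (a) follows from Lemma \ref{lem.Borell}(a), a union bound and Borel--Cantelli.

For (b), a given point is high with probability at most $L^{-\epsilon/3}$. Any $J$ lattice points include at least $cJ$ points at mutual distance at least $12$, and the corresponding $S_z$ are independent. So (b) fails with probability at most $CL^d(C\log L)^{dJ}L^{-c\epsilon J/3}$. This is summable if $J$ is large.

For (c), fix $f\in C_c^\infty$ with $\|f\|_2=1$ and $\|f\|_4^2-\|\nabla f\|_2^2>(1-\eta)\cc$. Put
\[
 f_s=s^{pd/4}f(s^{p/2}\,\cdot),\qquad g_s=sf_s^2/\|f_s\|_4^2,
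\]
so that $\|g_s\|_2=s$. Suppose that $\xi=\xi'+g_s$ on $B_6$ with $\xi'\in\fA$. Use the test function $e^Wf_s$ in the chart $(W,V_0+g_s)$. The support of $f_s$ shrinks to $0$ and $\fK$ is equicontinuous. Hence, for large $s$ and uniformly in $\xi'$,
\[
 \lambda(B_1)\ge s^p\big(\|f\|_4^2-\|\nabla f\|_2^2-o(1)\big)\ge(1-\eta)\cc\,s^p .
\]
By the Cameron--Martin formula and Jensen's inequality, this event has probability at least
\[
 \bP[\fA+g_s]\ge\bP[\fA]\exp\big(-s^2/2-s/\bP[\fA]\big).
\]
For $s^2=2d(1-\eta)\log L$ and large $L$ this is at least $L^{-d+\eta/2}$. The translates of the event by $z\in12\ZZ^d\cap B_L$ are independent. So one of them occurs, except with probability at most $\exp(-cL^{\eta/2})$. Choose $\eta$ small.
\end{proof}

By \eqref{equ.eigen}, part (a) and \eqref{equ.IMS}, almost surely
\begin{equation}\label{equ.Lambda}
 \Lambda(r)=O(\log^2r).
\end{equation}
So \eqref{equ.test} holds, and by Lemma \ref{lem.small} and \eqref{equ.exit} the semigroup $U$ is defined. Put $m(x)=1+S_{[x]}^p$. The following lower bounds are proved in Appendix \ref{app}.

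\begin{lem}\label{lem.local}
Let $x\in\RR^d$ and $\theta\in(0,1]$. The constants below are deterministic.
\begin{enumerate}
\item[(a)] If $0\le f\le1$ and $\tau\in[1,2]$, then $U_\tau(\theta f)\ge\theta e^{-Cm(x)}\|f\|^2_{L^1(B(x,2))}$ on $B(x,2)$.
\item[(b)] For $r\in(0,1]$ we have $\lambda(B(x,r))\ge-C_rm(x)$ and $\|\psi_{B(x,r)}\|_1\ge e^{-C_rm(x)}$.
\item[(c)] For every $\epsilon\in(0,1)$ there are $M\geq1$, $\ell_0\in(0,1)$ and $C_\epsilon$ such that, if $\ell\le\ell_0$ and $|x-y|\le M\ell$, then
\[
 U_{\ell^2}(\theta\1_{B(y,\ell)})\ge\theta\exp\Big(-(1+\epsilon)\frac{M^2}4-C_\epsilon\ell^2m(x)\Big)\quad\text{on }B(x,\ell).
\]
\end{enumerate}
\end{lem}

These bounds can be iterated along the segment from $y$ to $x$. If $\tau\ge|x-y|+1$, then $\lfloor\tau\rfloor$ applications of (a) give
\begin{equation}\label{equ.slow}
 U_\tau(\theta\1_{B(y,1)})\ge\theta\exp\Big(-C\tau\max_{[y,x]}m\Big)\1_{B(x,1)} .
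\end{equation}
If $\ell\le\ell_0$ and $|x-y|\le NM\ell$, put $x_j=y+\frac jN(x-y)$. Then $N$ applications of (c) give
\begin{equation}\label{equ.fast}
 U_{N\ell^2}(\theta\1_{B(y,\ell)})\ge\theta\exp\Big(-(1+\epsilon)\frac{NM^2}4-C_\epsilon\ell^2\sum_{j=1}^Nm(x_j)\Big)\1_{B(x,\ell)} .
\end{equation}

\section{Proof of the main theorems}\label{sec.proof}

\begin{proof}[Proof of Theorem \ref{thm.criterion}]
(a) The compact support property follows from \eqref{equ.exit} and Lemma \ref{lem.small}. Let $u,\tilde u$ be solutions with the same initial value. Where $u\ge\tilde u$ we have $u^2-\tilde u^2\ge(u-\tilde u)^2$. So $(u-\tilde u)_+$ is a subsolution with initial value $0$, and it vanishes by Lemma \ref{lem.small}. By symmetry $u=\tilde u$.

(b) Use the chart $(0,\beta(|\cdot|))$. We have $\beta(r-1)-C\le\lambda(B_r)\le\beta(r)$. So if \eqref{equ.test} fails, then $T=\int_0^\infty\beta^{-1/2}<\infty$. Define
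\[
 F(y)=\begin{cases}0,&y\le0,\\ c\,e^{y/2}\sin(y/2),&0\le y\le3\pi/2,\\ 1,&y\ge3\pi/2,\end{cases}
\]
with $c$ chosen so that $F$ is continuous. Then $F'\ge0$ and $F'\le F''+F/2$ in the sense of distributions.

Given $r$, take $R=r+2$, $W^R=0$ and $V^R(x)=\beta(\min\{|x|,R\})$. Let $X(0)=r+1$ and $X'=-k$, where $k=\sqrt{\beta(X)}$. Then $X$ reaches $0$ at a time $T_r\le T$, and $k$ is non-increasing in time. With $\theta=\min\{1,1/\kappa\}$, put
\[
 \underline u(s,x)=\theta F\big(k(s)(x_1-X(s))\big),\qquad s\le T_r .
\]
On the support of $\underline u$ we have $V^R\ge k^2\ge1$. Therefore
\[
 \partial_s\underline u\le\theta k^2F'\le\theta k^2(F''+F/2)\le(\Delta+V^R)\underline u-\frac\kappa2\underline u^2 .
\]
By comparison for bounded solutions, $U^R_{T_r}\underline u(0)\ge\underline u(T_r)$. Since $\underline u(0)$ vanishes on $\bar B_r$, \eqref{equ.laplaceR} gives
\[
 \ex(r,T)\ge1-\exp\Big(-\theta\int F\big(\sqrt{\beta(0)}\,x_1\big)\,\mu_0(dx)\Big).
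\]
This bound does not depend on $r$. It is positive if $\mu_0$ charges $\{x_1>0\}$.

(c) In the notation of \cite{JP}, take $q_n=\xi_{\alpha_n}-C_{\alpha_n}$ with $\alpha_n\to0$. We use the linear theory recalled in \cite[Theorem 5.3]{JP}. It states that solutions of $\partial_tu_n=(\Delta+q_n)u_n+f$, with data in H\"older spaces with weights $e^{l|x|^\sigma}$, $\sigma<1$, converge in such spaces on $[0,T]$ to the mild solution of the limit equation.

For $f=0$ and initial value $1$, the limit $u\geq0$ is continuous on $[0,1]\times\RR^2$ and satisfies $u(1,x)\le Ce^{|x|^\sigma}$. As $u(0)=1$, we have $\int_0^1u\,dt>0$. So $q$ is an environment by Lemma \ref{lem.chart}(d). Comparison gives $u(1)\ge e^{\lambda(B_r)}\psi_{B_r}$, and hence $\Lambda(r)\le C(1+r)$.

Next let $\tilde u$ be the log-Laplace solution of \cite{PR,JP} with initial value $0\le\varphi_0\in C_c^\infty$. Apply the same linear theory with $f=-\frac\kappa2\tilde u^2$. By Lemma \ref{lem.chart}(a), $\tilde u$ is a solution in our sense. So $\tilde u(t)=U_t\varphi_0$ by part (a). Both processes therefore satisfy \eqref{equ.Markov} for these test functions, which determines the law.
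\end{proof}

For the rest of the section we fix a realization of the white noise for which Lemmas \ref{lem.Borell} and \ref{lem.geometry} hold, the latter for all rational $\epsilon$. We fix $r_0$ with $\supp\mu_0\subset B_{r_0}$. By Lemma \ref{lem.geometry}(c) we can also fix a ball $D_0=B(z_0,1)$ with $\lambda(D_0)\ge1+\kappa/2$. We use Lemma \ref{lem.geometry} with $L=t\log^2t$. Then $\lambda_L\sim\lambda_t$ and $\rho_t=o(L)$. Moreover,
\[
 m\le C\lambda_t\ \text{ on }B_{L-1},\qquad \lambda_t\le C\log^2t,\qquad \rho_t\sqrt{\lambda_t}=t\lambda_t .
\]

\begin{lem}\label{lem.upper}
Let $\epsilon\in(0,1)$ and let $t$ be large. Let $\rho_t/2\le R\le3\rho_t$, $|x|\le3\rho_t$ and $\theta\ge0$. Every subsolution on $[0,t]\times B_R$ with $u(0)\le\theta\1_{B(x,2)}$ satisfies
\[
 \sup_{B_{r_0}}u(t)\le e^{(1+\epsilon)t\lambda_t}\big(\theta e^{-|x|\sqrt{\lambda_t}}+e^{-R\sqrt{\lambda_t}}\big).
\]
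\end{lem}
\begin{proof}
Apply Lemma \ref{lem.geometry} with a parameter $\epsilon'$ much smaller than $\epsilon$. Let $H$ be the union of the balls $B(z,1)$ over the high points $z$. Define
\[
 \phi(y)=\sqrt{\lambda_t}\,\inf\big\{\text{length of }\gamma\text{ outside }H:\ \gamma\text{ a path from }0\text{ to }y\big\}.
\]
Then $|\nabla\phi|^2\le\lambda_t$ everywhere, and $\nabla\phi=0$ on $H$.

Cut a path at its successive exits from balls of radius $b=\log L-1$, each centered at the previous cut point. Each complete piece meets at most $J$ of the balls that form $H$. By considering the distance to its starting point, we see that its length outside $H$ is at least $b-2J$. A path to $y$ has at least $|y|/b-1$ complete pieces. Hence, uniformly in $|y|\le4\rho_t$,
\[
 |y|\sqrt{\lambda_t}-o(t\lambda_t)\le\phi(y)\le|y|\sqrt{\lambda_t}.
\]

Apply \eqref{equ.IMS} with a periodic partition of unity subordinate to the balls $B(z,1)$, $z\in\ZZ^d$. Let $|z|\le L$. If $z$ is high, then $\nabla\phi=0$ on $B(z,1)$, and $\lambda(B(z,1))\le(1+C\epsilon')\lambda_t$ by \eqref{equ.eigen} and Lemma \ref{lem.geometry}(a). If $z$ is not high, then $\lambda(B(z,1))\le C(\epsilon')^{p/2}\lambda_t$. So \eqref{equ.form} holds on $B_R$ with $\lambda=(1+\epsilon/2)\lambda_t$.

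For $s\le t$, Corollary \ref{cor.energy}(a) now gives
\[
 \|u(s)\|_{L^2(B_{r_0+1})}\le e^{(1+\epsilon/2+o(1))t\lambda_t}\big(\theta e^{-|x|\sqrt{\lambda_t}}+e^{-R\sqrt{\lambda_t}}\big).
\]
Conclude with \eqref{equ.Moser1}.
\end{proof}

\begin{lem}\label{lem.lower}
Let $\delta,r\in(0,1)$ and $\epsilon=\delta/4$, and let $t$ be large. Suppose that $|x|\le\rho_t$, that $(1-\epsilon)t\le s\le t$, and that $\theta\in(0,1]$ satisfies
\[
 \log\theta\ge-\big(1-\delta-|x|/\rho_t\big)t\lambda_t .
\]
Then $U_s(\theta\psi_{B(x,r)})\ge e^{-Ct/\log t}$ on $D_0$.
\end{lem}
\begin{proof}
By Lemma \ref{lem.geometry}(c) there is $z_*$ with $|z_*|\le t/\log^3t$ and
\[
 \lambda(B(z_*,1))-\kappa/2\ge(1-\epsilon)\lambda_t .
\]
Write $\psi_*=\psi_{B(z_*,1)}$. We move the solution from $x$ to $z_*$ at speed $2\sqrt{\lambda_t}$, let it grow there, and then move it to $D_0$. Take $M$ from Lemma \ref{lem.local}(c), and put
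\[
 \ell=\frac M{2\sqrt{\lambda_t}},\qquad N=\Big\lfloor\frac{|x-z_*|}{M\ell}\Big\rfloor+1,\qquad t_1=N\ell^2=\frac{t|x|}{2\rho_t}+o(t).
\]
Put also $t_3=|z_*-z_0|+1$ and $t_2=s-t_1-t_3-3$. Then $t_2=s-t_1-o(t)>0$.

\textit{Step 1.} By Lemma \ref{lem.local}(a) and (b), $U_1(\theta\psi_{B(x,r)})\ge\theta e^{-C\lambda_t}\1_{B(x,\ell)}$.

\textit{Step 2.} Apply \eqref{equ.fast} from $x$ to $z_*$. We have $NM^2/4=\lambda_tt_1$. We claim that $\ell^2\sum_jm(x_j)=o(t\lambda_t)$, uniformly in $x$.

To see this, use Lemma \ref{lem.geometry} with an arbitrary parameter $\epsilon'$. The indices for which $[x_j]$ is not high contribute at most $Ct(\epsilon')^{p/2}\lambda_t$. There are $O(\rho_t/\log t)$ high points within distance $1$ of the segment. Each of them accounts for $O(1/\ell)$ indices, because consecutive points $x_j$ are at least $M\ell/2$ apart when $N\ge2$. So the high points contribute $O(\lambda_t\ell\rho_t/\log t)=O(t\lambda_t/\log t)$. This proves the claim.

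After one more unit of time, Lemma \ref{lem.local}(a) gives
\[
 U_{t_1+2}(\theta\psi_{B(x,r)})\ge\theta\exp\big(-(1+\epsilon)\lambda_tt_1-o(t\lambda_t)\big)\,\psi_* .
\]

\textit{Step 3.} Apply \eqref{equ.growth} for time $t_2$. The exponent that appears is at least
\begin{align*}
 \MoveEqLeft\log\theta-(1+\epsilon)\lambda_tt_1+(1-\epsilon)\lambda_t(s-t_1)-o(t\lambda_t)\\
 &\ge\log\theta+\big((1-\epsilon)^2-|x|/\rho_t-o(1)\big)t\lambda_t\ \ge\ (\delta-2\epsilon-o(1))\,t\lambda_t>0 .
\end{align*}
Hence $U_{t_1+t_2+2}(\theta\psi_{B(x,r)})\ge\psi_*$.

\textit{Step 4.} By Lemma \ref{lem.local}(a) and (b) and by \eqref{equ.slow}, $U_{1+t_3}\psi_*\ge e^{-Ct_3\lambda_t}$ on $D_0$. Finally, $t_3\lambda_t=O(t/\log t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.shape}]
The first assertions follow from Lemma \ref{lem.Borell}, \eqref{equ.Lambda} and Lemma \ref{lem.survival}. Below, $n$ is an integer. We use repeatedly that $\lambda_t\sim\lambda_n$ and $\rho_t\sim\rho_n$ when $|t-n|\le2$.

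(a) Apply Corollary \ref{cor.energy}(a) on $B_r$ with $\phi(x)=a|x|$, $a=r/(2t)$ and $\lambda=\Lambda(r)+a^2$. Together with \eqref{equ.Moser0}, \eqref{equ.exit} and \eqref{equ.Lambda}, this gives
\[
 \ex(r,t)\le\exp\big(-r^2/(4t)+O(r)\big).
\]
Conversely, let $|y|=r+2$ and $x\in\supp\mu_0$. Apply \eqref{equ.fast} with $N=\lceil|x-y|^2/(M^2t)\rceil$ and $\ell=\sqrt{t/N}$. Since $m=O(\log^2r)$ on the segment, we obtain
\[
 U_t\1_{B(y,1)}(x)\ge\exp\big(-(1+\epsilon)r^2/(4t)-O(r)\big).
\]
It remains to note that $\ex(r,t)\ge1-\exp(-\langle\mu_0,U_t\1_{B(y,1)}\rangle)$ and that $\epsilon$ is arbitrary.

(b) We may take $\delta<1$. Lemma \ref{lem.upper} with $\theta=0$, together with \eqref{equ.exit}, gives $\ex((1+\delta)\rho_n,n)\le Ce^{-\delta n\lambda_n/2}$ for large $n$. Apply Borel--Cantelli and the monotonicity of $\fR_t$.

(c) \textit{Upper bound.} Let $\delta\in(0,1)$. For $z\in\ZZ^d$ with $|z|\le(1+\delta)\rho_n$, put
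\[
 \theta=\exp\big(-(1+\delta-|z|/\rho_n)n\lambda_n\big)\le1,\qquad f=\theta\1_{B(z,2)} .
\]
Lemma \ref{lem.upper} with $R=3\rho_{n+2}$ gives $\langle\mu_0,U_{n+2}f\rangle\le e^{-\delta n\lambda_n/2}$ for large $n$. Let $X_t=\langle\mu_t,U_{n+2-t}f\rangle$. By \eqref{equ.Markov}, $1-e^{-X_t}$ is a continuous non-negative martingale on $[n,n+1]$. Hence
\[
 \PP\Big[\sup_{n\le t\le n+1}X_t\ge1\Big]\le2e^{-\delta n\lambda_n/2}.
\]
By Lemma \ref{lem.local}(a), $X_t\ge\theta e^{-C\lambda_n}\mu_t(B(z,2))$. There are only polynomially many $z$. So, by Borel--Cantelli, almost surely for all large $n$, all these $z$ and all $t\in[n,n+1]$,
\begin{equation}\label{equ.massupper}
 \log\mu_t(B(z,2))\le(1+\delta-|z|/\rho_n)\,n\lambda_n+C\lambda_n .
\end{equation}
Since $B(x,r)\subset B([x],2)$ and $\delta$ is arbitrary, this is the upper bound.

\textit{Lower bound.} Let $\delta\in(0,\frac12)$ and $\epsilon=\delta/4$, and put
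\[
 G_n=\{\mu_{\epsilon n}(D_0)\ge e^{\epsilon n/2}\}.
\]
By Lemma \ref{lem.survival}, almost surely on $\Surv$ the event $G_n$ occurs for all large $n$. Let $x\in\frac r4\ZZ^d$ with $|x|\le(1-2\delta)\rho_n$, and write $\psi=\psi_{B(x,r/2)}$. By Lemma \ref{lem.local}(b) we can choose $C_0>0$, independent of $n$ and $x$, with $\lambda(B(x,r/2))-\kappa/2\ge-C_0\lambda_n$. For $t\in[n,n+1]$ put
\[
 \theta_t=\exp\big(-(1-2\delta-|x|/\rho_n)n\lambda_n-C_0\lambda_n(n+1-t)\big)\le1 .
\]
For large $n$, Lemma \ref{lem.lower} applies to $\theta_n$ at time $n$, with $s=(1-\epsilon)n$. By \eqref{equ.Doob} and \eqref{equ.Markov},
\begin{align*}
 \PP\Big[G_n,\ \inf_{n\le t\le n+1}\theta_t\langle\mu_t,\psi\rangle<1\Big]
 &\le e\,\EE\Big[\1_{G_n}e^{-\langle\mu_{\epsilon n},U_{(1-\epsilon)n}(\theta_n\psi)\rangle}\Big]\\
 &\le\exp\big(1-e^{\epsilon n/2-Cn/\log n}\big).
\end{align*}
This is summable over $n$ and $x$. So, almost surely on $\Surv$, for all large $n$, all these $x$ and all $t\in[n,n+1]$,
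\[
 \log\mu_t(B(x,r/2))\ge(1-2\delta-|x|/\rho_n)\,n\lambda_n .
\]
Every ball of radius $r$ contains a ball $B(x,r/2)$ with $x\in\frac r4\ZZ^d$. Let $\delta$ and $r$ run through rational values. This proves (c).

(d) The convergence of the sets follows from (b) and (c). The lower bound on the total mass is (c) at $x=0$. For the upper bound, use (b) and sum \eqref{equ.massupper} over $z$.
\end{proof}

\appendix
\section{Proofs of some technical lemmas}\label{app}

\begin{proof}[Proof of Lemma \ref{lem.consistent}]
Let $\chi(x)=\min\{1,(|x|-r)_+\}$. By path continuity,
\[
 \{\fR_t\subset\bar B_r\}=\Big\{\int_0^t\langle\mu_s,\chi\rangle ds=0\Big\}.
\]
Let $u_j$ be the solution in \eqref{equ.laplaceR} with $f=0$ and forcing $\varphi+j\chi$, where $j\ge1$. Then
\begin{equation}\label{equ.restricted}
 \EE^R\Big[e^{-\int_0^t\langle\mu_s,\varphi(t-s)\rangle ds};\ \fR_t\subset\bar B_r\Big]=\lim_{j\to\infty}e^{-\langle\mu_0,u_j(t)\rangle}.
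\end{equation}
For $\varphi=0$, each $u_j$ is a solution in $B_r$ with initial value $0$. This proves \eqref{equ.exit}.

The left-hand sides of \eqref{equ.restricted} determine the restricted law. So it remains to compare $u_j$ with the function $u_j'$ obtained from another cut-off $R'>r$. Fix $r'\in(r,\min\{R,R'\})$.

Comparing $e^{-W^R}u_j$ with spatially constant supersolutions gives
\[
 u_j(s)\le C\min\{js,\sqrt j\},\qquad s\le t.
\]
The same holds for $u_j'$. The Gaussian lower bound shows that $E_x[\chi(Y_a)]\ge c$ for $|x|=r'$ and $a\le t$. We now use the Feynman--Kac formula with potential $V^R-\frac\kappa2u_j\ge-C\sqrt j$. On $\partial B_{r'}$ it gives
\[
 u_j(s)\ge cj\int_0^se^{-C\sqrt j\,a}da\ge c'\min\{js,\sqrt j\}.
\]
Hence, for a large constant $k$, we have $u_j'\le u_{kj}$ on $[0,t]\times\partial B_{r'}$ for all $j$. In $B_{r'}$ the two operators coincide and the forcing terms are ordered. So $u_j'\le u_{kj}$ in $B_{r'}$. By symmetry, the limits in \eqref{equ.restricted} agree.
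\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.local}]
Let $z=[x]$ and $m=m(x)$, and use the chart $(W,V)$ of Lemma \ref{lem.Borell} on $B(z,5)$. Extend $W$ continuously to $\RR^d$ without increasing its supremum norm, and set $V=0$ outside $B(z,4)$. Then $\|W\|_\infty\le C$ and $\|V\|_2\le Cm^{1/p}$. Since $1-d/4=1/p$, the Gaussian upper bound gives
\[
 \sup_yE_y\int_0^\tau|V(Y_s)|ds\le C(m\tau)^{1/p}.
\]
By Khasminskii's lemma and the Markov property,
\begin{equation}\label{equ.Khas}
 \sup_yE_y\Big[e^{b\int_0^\tau|V(Y_s)|ds}\Big]\le2e^{Cb^pm\tau},\qquad b\ge0 .
\end{equation}

Let $D\subset B(z,4)$ be a ball, and let $P^D$ be the semigroup of $Y$ killed on leaving $D$. Let $0\le f\le1$. By \eqref{equ.FK} and \eqref{equ.Khas}, $T_s^Df\le\Gamma:=Ce^{Cm\tau}$ for $s\le\tau$, where $\Gamma\ge1$. So $\theta\Gamma^{-1}e^{-\kappa s/2}T_s^Df$ is a subsolution in $D$ for $s\le\tau$, and it lies below $U_s(\theta f)$.

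For $\eta\in(0,1]$, H\"older's inequality gives
\[
 \big(P_\tau^Df(y)\big)^{1+\eta}\le C\,T_\tau^Df(y)\,\Big(E_y\Big[e^{\frac1\eta\int_0^\tau|V(Y_s)|ds}\Big]\Big)^\eta .
\]
Combining these bounds, we obtain
\begin{equation}\label{equ.master}
 U_\tau(\theta f)\ge c\,\theta\,e^{-C_\eta m\tau}\big(P_\tau^Df\big)^{1+\eta}\quad\text{on }D,
\end{equation}
where $c>0$ does not depend on $\eta$ or $D$.

(a) Take $D=B(z,4)$ and $\eta=1$ in \eqref{equ.master}. Use the lower bound for the killed density on $\bar B(z,3)$, which contains $B(x,2)$.

(b) Let $D=B(x,r)$. Testing with $e^W$ times a fixed bump function gives $\lambda(D)\ge-C_r(1+\|V\|_2)\ge-C_rm$. By the Cauchy--Schwarz inequality, \eqref{equ.Khas} and the Gaussian upper bound,
\[
 e^{\lambda(D)}\psi_D=T_1^D\psi_D\le e^{Cm}\big(P_1^D\psi_D^2\big)^{1/2}\le e^{C'm}\|\psi_D\|_1^{1/2}.
\]
Evaluate this at a maximum point of $\psi_D$.

(c) Let $M\geq1$. Consider Brownian motion with generator $\Delta$, started at $x'\in\bar B_1$, and let $y'\in\bar B_M$. Consider the event that during $[0,1]$ it stays at distance less than $1$ from the linear path from $x'$ to $y'$. By the Cameron--Martin formula and Jensen's inequality, this event has probability at least $c_0e^{-(M+1)^2/4}$, with $c_0=c_0(d)$. On this event the motion stays in $B_{3M}$ and ends in $B(y',1)$.

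Take $D=B(x,3M\ell)$ with $3M\ell\le1$. After parabolic rescaling by $\ell$, the function $P_s^D\1_{B(y,\ell)}$ solves the Dirichlet problem in $B_{3M}$ for \eqref{equ.div} with $V=F=0$ and coefficient $W(x+\ell\,\cdot)-W(x)$. As $\ell\to0$ this coefficient tends to $0$ uniformly, and uniformly over $\fK$ and $x$.

Consider any sequence of such problems with $\ell\to0$. By the energy estimate and interior equicontinuity, a subsequence of the solutions converges, uniformly on $\{1\}\times\bar B_1$, to the Dirichlet solution of the heat equation with initial value $\1_{B(y',1)}$ for some $y'\in\bar B_M$. Hence there is a deterministic $\ell_0(M)$ such that, for $\ell\le\ell_0$,
\[
 P^D_{\ell^2}\1_{B(y,\ell)}\ge\frac{c_0}2e^{-(M+1)^2/4}\quad\text{on }B(x,\ell).
\]
Insert this in \eqref{equ.master} with $\eta=\epsilon/2$. Finally, choose $M$ so large that
\[
 c\Big(\frac{c_0}2e^{-(M+1)^2/4}\Big)^{1+\epsilon/2}\ge e^{-(1+\epsilon)M^2/4}.\qedhere
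\]
\end{proof}

\end{document}
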